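\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\EE{\mathcal{E}}
\def\DD{\mathcal{D}}
\def\RR{\mathcal{R}}
\def\Sol{\mathrm{Sol}}
\def\Ker{\mathrm{Ker}}
\def\dd{\mathrm{d}}
\def\Dir{\slashed{\nabla}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of positivity for the Rarita-Schwinger gauge field\\ on curved spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hack and Schenkel that the Rarita-Schwinger gauge field
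has a positive definite inner product on asymptotically flat vacuum spacetimes, and on spatially
compact ones whose hypersurface Dirac operator has no kernel. The proof rests on Stokes' theorem
and on the density of the range of that operator. It needs neither weighted Sobolev spaces nor
Fredholm theory. We also treat the conditional part of the theorem, and show by an example that
it requires a restriction on the behaviour of the Cauchy surface at infinity. As a by-product, a
spatially compact background is of positive type precisely when it has no non-zero parallel spinor.
\end{abstract}

\section{Introduction}

A linear fermionic field on a globally hyperbolic spacetime is quantized by forming the
CAR-algebra of its space of observables, and this requires a positive inner product on that space
\cite{BG}. For the Dirac field positivity is visible in the Cauchy data. For the gravitino of
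linearised supergravity it is not, because the conserved density is a difference of two squares.
Hack and Schenkel \cite{HS} built a general framework for linear gauge theories, later related to
the BRST formalism by Wrochna and Zahn \cite{WZ}, and proved in \cite[Theorem 6.1]{HS} that the
gauge invariant gravitino observables are nevertheless of positive type on large classes of
backgrounds. They identify observables with gauge classes of solutions and remove the negative
square by two gauge transformations. The second one is in general not spacelike compact, so the
invariance of the inner product has to be established again. It is constructed by Fredholm theory
in the compact case. In the asymptotically flat case it comes from the weighted isomorphism
theorem and decay estimates of Parker and Taubes \cite{PT}, extended to higher dimensions. Related
gauge conditions lead to a Hilbert space of solutions in the earlier work of Mason and Nicolas
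\cite{MN}, and to positive brackets in flat space in the work of Adler \cite{Adler}. We know of no
other proof of the theorem.

This paper has two aims. The first is a simpler proof. Let $\Psi$ be the gravitino field of an
observable $[f]$, and let $\DD=\gamma^i\nabla_i$ on a Cauchy surface. Stokes' theorem gives
\[
\tau([f],[f])=\Vert\Psi+\nabla\epsilon\Vert^2-\Vert\gamma^i\Psi_i+\DD\epsilon\Vert^2
\]
for every \emph{compactly supported} spinor $\epsilon$. The last term need not be made zero. It is
enough to make it small, and for this we only need $\DD$ to have dense range. The case $\Psi=0$ of
the same identity, combined with a Poincar\'e inequality, yields both the density and the strict
positivity, a step which is not spelled out in \cite{HS}. All dimensions and both classes of
backgrounds are covered by one argument, and no result of \cite{HS} or \cite{PT} is used.

The ingredients have a long history. The case $\Psi=0$ is Witten's identity \cite{Witten}, which
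we obtain from Nester's two-form \cite{Nester}; for its origin in supergravity see \cite{HoSt}.
Combining it with a Poincar\'e inequality is the usual Hilbert space approach to Witten's
equation, see Reula \cite{Reula} and Bartnik and Chru\'sciel \cite{BC}. Lemma \ref{lem:gauge} is a
direct version of facts contained in \cite{HS,WZ}. What we add is the observation that these tools
settle positivity without leaving the class of compactly supported gauge parameters.

The second aim is to examine the hypotheses. Parts (i), (iii) and (iv) of \cite[Theorem 6.1]{HS}
are proved here in full, and (iii) under weaker fall-off conditions. Part (ii) is a conditional
statement involving spinors that vanish on the ``boundary'' of the Cauchy surface, a notion which
is not defined there. For arbitrary non-compact Cauchy surfaces this part is false, even if the
spinors decay exponentially. We prove it under a mild condition on the extrinsic curvature. This
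condition holds for empty boundaries of compact surfaces, for regular boundaries at finite
distance and for the asymptotically flat ends of \cite{HS}, hence in every case to which (ii) is
applied there. We also show that the condition in (iv) is necessary.

Section \ref{sec:notation} fixes the notation and lists the standard results we rely on. Section
\ref{sec:class} introduces the field and expresses its inner product through Cauchy data. The
theorem is stated and proved in Section \ref{sec:pos}. Section \ref{sec:ex}, which is not needed
for the proof, discusses backgrounds of non-positive type. Some gamma-matrix algebra is collected
in Appendix \ref{app}.

\section{\label{sec:notation}Notation and preliminaries}

Throughout, $(M,g)$ is a connected, globally hyperbolic, Ricci-flat spin spacetime of signature
$(-,+,\dots,+)$ and dimension $D\geq3$, with $D\bmod 8\in\{2,3,4\}$. We fix a splitting
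$M\simeq\bbR\times\Sigma$ into smooth spacelike Cauchy surfaces \cite{BS} and write $\Sigma$ also
for a chosen slice, with extrinsic curvature $k$. Along $\Sigma$ we use orthonormal frames in which
$e_0$ is the future unit normal. Repeated Latin indices are summed over $1,\dots,D-1$. Volume forms
are omitted from integrals. The subscripts $0$ and $\mathrm{sc}$ on spaces of sections indicate
compact and spacelike compact support.

Let $W$ be the Majorana bundle and $V:=W\otimes T^\ast M$. The symbol $\nabla$ always denotes the
\emph{spacetime} connection, and $\Dir:=\gamma^\mu\nabla_\mu$, $\square:=\nabla^\mu\nabla_\mu$. The
bundle $W$ carries a parallel antisymmetric form with
$\ip{\gamma^\mu u}{v}=-\ip{u}{\gamma^\mu v}$. Its overall sign is a convention, chosen as in
\cite{HS} so that the Majorana field is of positive type. This means that
\[
(u,v):=\ip{\gamma^0u}{v}=u^\dagger v
\]
is positive definite. With respect to $(~,~)$ the $\gamma^i$ are symmetric, $\gamma^0$ is
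antisymmetric, and all of them are isometries. Since $\nabla_ie_0=k_{ij}e_j$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
\big|\,\partial_X|\epsilon|^2-2(\nabla_X\epsilon,\epsilon)\,\big|\leq|k|\,|X|\,|\epsilon|^2
\qquad\text{for $X$ tangent to $\Sigma$.}
\end{equation}
We abbreviate $\Gamma_0(\Sigma):=\Gamma_0^\infty(W|_\Sigma)$ and extend spinors smoothly from
$\Sigma$ to $M$ when convenient. The $L^2$-norm on $\Sigma$ is $\Vert\cdot\Vert$. For a section
$\Psi$ of $V$, the norms $|\Psi|$ and $\Vert\Psi\Vert$ involve only the tangential components
$\Psi_i$. We put
\[
\tr\Psi:=\gamma^i\Psi_i~,\qquad \DD\epsilon:=\tr\nabla\epsilon=\gamma^i\nabla_i\epsilon~.
\]
The elliptic operator $\DD$ is the \textit{induced Dirac operator}, as used in the proof of
\cite[Theorem 6.1]{HS}. It differs from the intrinsic Dirac operator by a multiple of
$k_{ii}\gamma^0$.

We use the following standard results, see \cite{BGP,BG,Muehl} for the first two and
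\cite{Taylor} for the third.
\begin{itemize}
\item For $\Dir$ on $W$ or $V$, and for $\square$ on $W$, smooth Cauchy data on a slice determine a
unique smooth solution. It has spacelike compact support if the data have compact support.
\item On $V$ the operator $\Dir$ has retarded and advanced Green's operators $G_\pm$. For compact
$C\subset M$ the sets $J^\pm(C)\cap J^\mp(\Sigma)$ are compact.
\item An $L^2_{\mathrm{loc}}$-solution of an elliptic equation with smooth source is smooth. On a
compact manifold with smooth boundary, $H^1$ embeds compactly into $L^2$ (Rellich's theorem).
\end{itemize}

\section{\label{sec:class}The classical Rarita-Schwinger gauge field}

Let $\kappa:=1/(D-2)$ and $\slashed{\psi}:=\gamma^\mu\psi_\mu$. The theory of
\cite[Example 3.10]{HS} is defined by the operators
\[
(P\psi)_\mu:=\Dir\psi_\mu-\gamma_\mu\nabla^\nu\psi_\nu~,\qquad
(K\epsilon)_\mu:=\nabla_\mu\epsilon-\tfrac12\gamma_\mu\Dir\epsilon~,\qquad
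K^\dagger\psi:=-\nabla^\mu\psi_\mu~.
\]
The gravitino field belonging to $\psi$ is
$\Psi_\mu=\widetilde\psi_\mu:=\psi_\mu-\kappa\gamma_\mu\slashed{\psi}$, and $\psi\mapsto\Psi$ is
pointwise invertible. With $(\RR\Psi)^\mu:=\gamma^{\mu\nu\rho}\nabla_\nu\Psi_\rho$ one has (see
Appendix \ref{app})
\begin{equation}\label{eq:ids}
\begin{gathered}
P\psi=\RR\Psi~,\qquad \widetilde{K\epsilon}=\nabla\epsilon~,\qquad
\Dir(K\epsilon)_\mu=\tfrac12\gamma_\mu\square\epsilon~,\\
PK=0~,\qquad K^\dagger P=0~,\qquad K^\dagger\Dir=\Dir K^\dagger~.
\end{gathered}
\end{equation}
In particular $\RR\nabla\epsilon=0$. Let $\Sol$ be the kernel of $P$ in
$\Gamma^\infty_{\mathrm{sc}}(V)$, let $\Ker_0(K^\dagger)$ be the kernel of $K^\dagger$ in
$\Gamma_0^\infty(V)$, and let $G:=G_+-G_-$. The space of observables and its inner product are
\[
\EE:=\Ker_0(K^\dagger)/P[\Gamma_0^\infty(V)]~,\qquad
\tau([f],[h]):=\int_M\ip{f^\mu}{(\widetilde{Gh})_\mu}~.
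\]
For $f\in\Ker_0(K^\dagger)$ the spinor $K^\dagger G_\pm f$ solves the Dirac equation and vanishes on
some slice, hence everywhere. Therefore
\begin{equation}\label{eq:green}
PG_\pm f=f~,\qquad Gf\in\Sol~.
\end{equation}

On Cauchy data we consider the symmetric form
\[
q(\Psi,\Phi):=\int_\Sigma\Big((\Psi_i,\Phi_i)-(\tr\Psi,\tr\Phi)\Big)~,
\]
defined whenever one argument has compact support on $\Sigma$.

\begin{lem}\label{lem:stokes}
Let $\Phi\in\Gamma^\infty(V)$ satisfy $\RR\Phi=0$.
\begin{itemize}
\item[(i)] If $\Psi^\pm$ are supported in $J^\pm(C)$, with $C$ compact, and
$\RR\Psi^+=\RR\Psi^-=f$, then $\int_M\ip{f^\mu}{\Phi_\mu}=q(\Psi^+-\Psi^-,\Phi)$.
\item[(ii)] If $\Phi$ or $\epsilon$ has compact support on $\Sigma$, then $q(\Phi,\nabla\epsilon)=0$.
\item[(iii)] The operator $\DD$ is formally skew-adjoint.
\end{itemize}
\end{lem}
\begin{proof}
Consider the current $j^\nu(\Psi,\Phi):=\ip{\gamma^{\mu\nu\rho}\Psi_\rho}{\Phi_\mu}$. Since
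$\gamma^{i0l}=\gamma^0(\delta^{il}-\gamma^i\gamma^l)$, its component $j^0$ is the integrand of $q$.

Proof of (i): The matrix $\gamma^{\mu\nu\rho}$ is symmetric with respect to $\ip{~}{~}$, so
\[
\nabla_\nu j^\nu(\Psi^\pm,\Phi)=\ip{(\RR\Psi^\pm)^\mu}{\Phi_\mu}-\ip{\Psi^\pm_\mu}{(\RR\Phi)^\mu}
=\ip{f^\mu}{\Phi_\mu}~.
\]
Integration over $J^\mp(\Sigma)$ gives $\pm q(\Psi^\pm,\Phi)$. Add the two results.

Proof of (ii): For an antisymmetric tensor $\omega^{\mu\nu}$ with compact support on $\Sigma$,
Stokes' theorem for the dual $(D-2)$-form says that $\int_\Sigma\nabla_\mu\omega^{\mu0}=0$. Take
$\omega^{\mu\nu}=\ip{\gamma^{\mu\nu\rho}\Phi_\rho}{\epsilon}$. As $\RR\Phi=0$, its divergence is
$j^\nu(\Phi,\nabla\epsilon)$.

Proof of (iii): Take instead $\omega^{\mu\nu}=\ip{\gamma^{\mu\nu}u}{v}$, for which
$\nabla_\mu\omega^{\mu0}=-(\DD u,v)-(u,\DD v)$.
\end{proof}

By (ii), applied to both $\Psi$ and $\nabla\epsilon$, adding $\nabla\epsilon$ to $\Psi$ does not
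change $q(\Psi,\Psi)$. Thus, for all $\psi\in\Sol$ and $\epsilon\in\Gamma_0(\Sigma)$,
\begin{equation}\label{eq:key}
q(\Psi,\Psi)=\Vert\Psi+\nabla\epsilon\Vert^2-\Vert\tr\Psi+\DD\epsilon\Vert^2~.
\end{equation}
For $\Psi=0$ this reads
\begin{equation}\label{eq:witten}
\Vert\nabla\epsilon\Vert=\Vert\DD\epsilon\Vert~.
\end{equation}

The next lemma recognises the zero observable from its Cauchy data. We fix a smooth function
$\theta$ of time which is $0$ at early and $1$ at late times.

\begin{lem}\label{lem:gauge}
Let $f\in\Ker_0(K^\dagger)$ and $\psi=Gf$. Suppose that $\Psi_i=\nabla_i\epsilon$ on $\Sigma$ for some
$\epsilon\in\Gamma_0(\Sigma)$. Then $\epsilon$ has a spacelike compact extension with
$\psi=K\epsilon$, and $[f]=0$.
\end{lem}
\begin{proof}
Extend $\epsilon$ by solving $\square\epsilon=0$ with $\nabla_0\epsilon=\Psi_0$ on $\Sigma$. By
\eqref{eq:ids}, $K\epsilon$ and $\psi$ agree on $\Sigma$ and are both annihilated by $\Dir$. Hence
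they coincide, and
\[
h:=G_+f-K(\theta\epsilon)=G_-f+K((1-\theta)\epsilon)~.
\]
This spacelike compact section vanishes at early times by the first expression, and at late times
by the second. So it has compact support, and $Ph=f$ by \eqref{eq:green}.
\end{proof}

\section{\label{sec:pos}Positivity of the Rarita-Schwinger gauge field}

We first say precisely what is assumed at infinity.

\begin{defi}\label{def:ends}
(a) We call $\Sigma$ \textit{asymptotically flat} if $D\geq4$ and $\Sigma$ is the union of a compact
set and a finite, non-zero number of disjoint ends, each a copy of the exterior of a ball in
$\bbR^{D-1}$. On the ends the metric is required to be uniformly equivalent to the Euclidean one,
and $r|k|\to0$ as the radius $r$ tends to infinity.

(b) A spinor \textit{vanishes on the boundary} of $\Sigma$ if, for each $\delta>0$, its norm is below
$\delta$ outside a compact set. The boundary is \textit{tame} if $k\in L^2(\Sigma)$ and the following
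holds for each compact $A\subset\Sigma$: from every point outside some larger compact set there is a
curve in $\Sigma\setminus A$ which leaves all compact sets and on which $\int|k|\,\dd s<\infty$.
\end{defi}

In \cite{HS} asymptotic flatness means $g_{ij}-\delta_{ij}=O(r^{3-D})$ and $k=O(r^{2-D})$ on the ends,
together with completeness and bounds on derivatives. This implies (a), and also tameness. The
boundary is tame as well if $\Sigma$ is compact, or is the interior of a compact manifold with
boundary to which the metric and $k$ extend.

\begin{theo}[cf.\ {\cite[Theorem 6.1]{HS}}]\label{theo:main}
The Rarita-Schwinger gauge field has the following properties.
\begin{itemize}
\item[(i)] For $f_1,f_2\in\Ker_0(K^\dagger)$ and $\psi_a=Gf_a$,
\[
\tau([f_1],[f_2])=q(\Psi_1,\Psi_2)=\int_\Sigma\Big(\psi_{1\mu}^\dagger\psi_2^\mu
-\frac1{D-2}\,\slashed{\psi}_1^\dagger\slashed{\psi}_2\Big)~.
\]
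\item[(ii)] Let $\Sigma$ have tame boundary. Suppose that for each $\psi\in\Sol$ with
$\slashed{\psi}=0$ the equation $\DD\epsilon=-\gamma^i\psi_i$ has a smooth solution on $\Sigma$ which
vanishes on the boundary. Then $\tau$ is positive definite.
\item[(iii)] If $\Sigma$ is asymptotically flat, then $\tau$ is positive definite.
\item[(iv)] If $\Sigma$ is compact and $\DD$ has trivial kernel, then $\tau$ is positive definite.
\end{itemize}
\end{theo}

The further requirements made in part (ii) of \cite{HS}, that $\Dir\epsilon=0$ on $M$ and that
$\nabla\epsilon$ be bounded on $\Sigma$, will not be needed. Parts (iii) and (iv) will not depend on
(ii). They require one estimate, in which $E_R$ denotes the part $\{r>R\}$ of the ends.

\begin{lem}\label{lem:poincare}
The following bounds hold for $\epsilon\in\Gamma_0(\Sigma)$, with constants independent of $\epsilon$.
\begin{itemize}
\item[(a)] In case (iii) there is an $R_0$ such that
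$\Vert\epsilon/r\Vert_{L^2(E_R)}\leq c\,\Vert\nabla\epsilon\Vert_{L^2(E_R)}$ for all $R\geq R_0$.
\item[(b)] In cases (iii) and (iv),
$\Vert\epsilon\Vert_{L^2(\Omega)}\leq c_\Omega\Vert\nabla\epsilon\Vert$ for every compact
$\Omega\subset\Sigma$.
\end{itemize}
\end{lem}
\begin{proof}
Proof of (a): This is Hardy's argument. On each ray
$\int_R^\infty\partial_r(r^{D-3}|\epsilon|^2)\,\dd r\leq0$, so \eqref{eq:leibniz} gives
\[
(D-3)\int_R^\infty\frac{|\epsilon|^2}{r^2}\,r^{D-2}\dd r\leq
c'\int_R^\infty\Big(\frac{|\epsilon|}{r}\,|\nabla\epsilon|+r|k|\,\frac{|\epsilon|^2}{r^2}\Big)r^{D-2}\dd r~.
\]
For large $R$ the last term is absorbed on the left. Now integrate over the angles and use the
Cauchy-Schwarz inequality.

Proof of (b): We may take $\Omega=\Sigma$ in case (iv), and $\Omega=\Sigma\setminus E_R$ with $R>R_0$
in case (iii). These sets are connected. If the bound fails, there are $\epsilon_m$ with
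$\Vert\epsilon_m\Vert_{L^2(\Omega)}=1$ and $\Vert\nabla\epsilon_m\Vert\to0$. By Rellich's theorem a
subsequence converges in $L^2(\Omega)$. The limit is non-zero and parallel in the interior of
$\Omega$, so it is smooth and has no zeros there. In case (iv) it lies in the kernel of $\DD$, and in
case (iii) it vanishes on $\Omega\cap E_{R_0}$ by (a). Both are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Proof of (i): The first equality is Lemma \ref{lem:stokes} (i) with $\Psi^\pm=\widetilde{G_\pm f_1}$
and $\Phi=\Psi_2$. It shows that $\tau$ is symmetric, and the choice $\Psi^+=\Psi^-$ in that lemma
shows that $\tau$ is well defined on $\EE$. For the second equality put $b:=\gamma^i\psi_i$ and
$s:=\slashed{\psi}$. Then $\Psi_i=\psi_i-\kappa\gamma_is$ and $\tr\Psi=b-(1+\kappa)s$, whence
\[
|\Psi|^2-|\tr\Psi|^2=(\psi_i,\psi_i)-|b|^2+2(b,s)-(1+\kappa)|s|^2
=(\psi_i,\psi_i)-|s-b|^2-\kappa|s|^2~.
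\]
Since $s-b=\gamma^0\psi_0$, the claim follows by polarisation.

\medskip
From now on we fix $f\in\Ker_0(K^\dagger)$ and $\psi=Gf$.

\medskip
Proof of (iii) and (iv): We claim that $\DD[\Gamma_0(\Sigma)]$ is dense in $L^2$. Let $u\in L^2$ be
orthogonal to it. By Lemma \ref{lem:stokes} (iii) and elliptic regularity, $u$ is smooth and
$\DD u=0$. In case (iv) this gives $u=0$. In case (iii) take radial cut-off functions $\chi_m$, equal
to $1$ outside $E_m$ and to $0$ on $E_{2m}$, with $|\dd\chi_m|\leq c/m$. By \eqref{eq:witten},
\[
\Vert\nabla(\chi_mu)\Vert=\Vert\DD(\chi_mu)\Vert\leq\frac cm\,\Vert u\Vert\longrightarrow0~,
\]
and Lemma \ref{lem:poincare} (b) gives $u=0$.

We can therefore choose $\epsilon_m\in\Gamma_0(\Sigma)$ with $\DD\epsilon_m\to-\tr\Psi$ in $L^2$. By (i)
and \eqref{eq:key},
\[
\tau([f],[f])=\lim_{m\to\infty}\Vert\Psi+\nabla\epsilon_m\Vert^2\geq0~.
\]
Suppose that the limit is zero. By Lemma \ref{lem:poincare} (b) the $\epsilon_m$ converge in
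$L^2_{\mathrm{loc}}$ to some $\epsilon$ with $\nabla_i\epsilon=-\Psi_i$. It is smooth, because
$\DD\epsilon=-\tr\Psi$. It also has compact support: in case (iii), Lemma \ref{lem:poincare} (a) shows
that $\epsilon=0$ on $E_R$ once $R\geq R_0$ is so large that $\Psi=0$ there. Lemma \ref{lem:gauge} now
gives $[f]=0$.

\medskip
Proof of (ii): Solve $\square\eta=0$ with $\eta=0$ and $\gamma^0\nabla_0\eta=2\kappa\slashed{\psi}$ on
$\Sigma$, and put $\psi':=\psi+K\eta\in\Sol$. Then $\Dir\psi'=0$, hence $K^\dagger\psi'=0$, and so
$\gamma^\mu\psi'_\mu$ solves the Dirac equation. Its Cauchy data vanish, so it is zero. On $\Sigma$
we have $\psi'_i=\Psi'_i=\Psi_i$. The hypothesis thus provides an $\epsilon$, vanishing on the
boundary, for which $\Phi:=\Psi+\nabla\epsilon$ satisfies $\tr\Phi=0$.

Let $A$ be the support of $\Psi|_\Sigma$ and let $\chi\in C_0^\infty(\Sigma)$ equal $1$ near $A$. Two
applications of Lemma \ref{lem:stokes} (ii) give
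\begin{equation}\label{eq:cut}
q(\Psi,\Psi)=q(\Psi,\Phi)=q(\Psi+\nabla(\chi\epsilon),\Phi)
=\int_\Sigma\Big(\chi|\Phi|^2+\partial_i\chi\,(\epsilon,\nabla_i\epsilon)\Big)~.
\end{equation}
We cut off along level sets. Take $\beta\in C_0^\infty(\Sigma)$ with $\beta=1$ on $A$, and a smooth
non-decreasing $F$ with $F=0$ on $(-\infty,1]$ and $F=1$ on $[2,\infty)$. Put
$N:=|\epsilon|^2+\beta^2$ and $\chi:=F(N/\delta)$, which is admissible for $0<\delta<\frac12$. By
\eqref{eq:leibniz} we have $(\epsilon,\nabla_i\epsilon)=\frac12\partial_iN-z_i$ with
$|z|\leq\sqrt N\,w$, where $w:=|\dd\beta|+|k||\epsilon|\in L^2$. Completing the square,
\[
\partial_i\chi\,(\epsilon,\nabla_i\epsilon)\geq-\frac{F'(N/\delta)}{2\delta}\,|z|^2\geq-F'(N/\delta)\,w^2~.
\]
The integral of the right-hand side tends to zero with $\delta$, by dominated convergence. Hence
\eqref{eq:cut} yields $\tau([f],[f])\geq\int_{\{N>0\}}|\Phi|^2\geq0$.

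Suppose that $\tau([f],[f])=0$. Then $\Phi_i$ vanishes on $\{N>0\}$. It also vanishes in the interior
of $\{N=0\}$, where $\Psi=0$ and $\epsilon=0$, and so on all of $\Sigma$. In particular $\epsilon$ is
parallel outside $A$. Along a curve as in Definition \ref{def:ends} (b), $|\epsilon|^2$ can shrink at
most by the factor $\exp(-\int|k|\,\dd s)$, by \eqref{eq:leibniz}. As it tends to zero, it is zero at
the starting point. So $\epsilon$ has compact support, and Lemma \ref{lem:gauge} gives $[f]=0$.
\end{proof}

\section{\label{sec:ex}Backgrounds of non-positive type}

To test the hypotheses we attach an observable to an arbitrary $\psi\in\Sol$, namely
$f_\psi:=P(\theta\psi)\in\Ker_0(K^\dagger)$. Lemma \ref{lem:stokes} (i), with $\Psi^+=\theta\Psi$ and
$\Psi^-=(\theta-1)\Psi$, gives $\int_M\ip{f_\psi^\mu}{\Phi_\mu}=q(\Psi,\Phi)$ whenever $\RR\Phi=0$. This
has two consequences. First, $[f_\psi]\neq0$ if $q(\Psi,\Phi)\neq0$ for one such $\Phi$. Second,
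\begin{equation}\label{eq:realise}
\tau([f_\psi],[f_\psi])=q(\Psi,\widetilde{Gf_\psi})=\int_M\ip{f_\psi^\mu}{\Psi_\mu}=q(\Psi,\Psi)~,
\end{equation}
where the middle equality uses the symmetry of $q$ and the same lemma for
$\widetilde{G_\pm f_\psi}$.

The following result extends the flat torus example of \cite[Section 6]{HS} to all spatially
compact backgrounds.

\begin{cor}
Let $\Sigma$ be compact. Then $\tau$ is positive definite if and only if $M$ has no non-zero
parallel spinor. Otherwise $\tau([f],[f])<0$ for some $f$.
\end{cor}
\begin{proof}
If $\DD u=0$, then $\nabla_iu=0$ on $\Sigma$ by \eqref{eq:witten}, and Lemma \ref{lem:gauge} with $f=0$
extends $u$ to a parallel spinor on $M$. So in the absence of parallel spinors Theorem
\ref{theo:main} (iv) applies. If $u\neq0$ is parallel, then $\Psi_\mu:=\gamma_\mu u$ is parallel too.
It solves $\RR\Psi=0$ and has $q(\Psi,\Psi)=-(D-1)(D-2)\Vert u\Vert^2<0$. Now use \eqref{eq:realise}.
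\end{proof}

We finish by showing that part (ii) fails without a restriction such as tameness.

\begin{ex}
Let $M=(0,\infty)\times\bbR\times\mathbb{T}^{D-2}$ with metric
$-\dd t^2+t^2\dd x^2+\sum_a\dd\varphi_a^2$. This is a quotient of an open subset of Minkowski space by
translations, and we choose the spin structure for which the constant spinors descend. On the
complete flat Cauchy surface $\Sigma=\{t=1\}$, in the frame along the coordinate axes,
\[
\DD=\gamma^i\partial_i\pm\tfrac12\gamma^0~,\qquad\DD^2=\Delta-\tfrac14~,
\]
where the sign depends on conventions. For any $\sigma\in\Gamma_0(\Sigma)$ the spinor
$\epsilon=\DD(\Delta-\frac14)^{-1}\sigma$ solves $\DD\epsilon=\sigma$ and decays exponentially with all
its derivatives. It extends to a solution of $\Dir\epsilon=0$, and $\nabla_0\epsilon=\gamma^0\sigma$ on
$\Sigma$. So all hypotheses of \cite[Theorem 6.1 (ii)]{HS} hold, whether the boundary of $\Sigma$ is
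regarded as empty or as lying at infinity.

Nevertheless $\tau$ is not definite. Choose non-zero parallel spinors $u,v$ with $v=\gamma^1u$ at
$t=1$, $x=0$. Let $\zeta(x)$ be a smooth function rising monotonically from $0$ to $1$ within an
interval on which $(\gamma^1u,v)>0$ at $t=1$. Then $\Psi:=\nabla(\zeta u)=\dd\zeta\otimes u$ is a
spacelike compact solution of $\RR\Psi=0$. Its only non-zero component is $\Psi_1$, so
$q(\Psi,\Psi)=0$. On the other hand, the solution $\Phi_\mu:=\gamma_\mu v$ satisfies
\[
q(\Psi,\Phi)=-(D-2)\int_\Sigma\zeta'\,(\gamma^1u,v)\neq0~.
\]
Hence $[f_\psi]$ is a non-zero null vector of $\tau$.
\end{ex}

\appendix
\section{\label{app}Spinor and gamma-matrix identities}

We verify \eqref{eq:ids}. The inverse of $\psi\mapsto\Psi$ is
$\psi_\mu=\Psi_\mu-\frac12\gamma_\mu\slashed{\Psi}$, because $\slashed{\Psi}=-2\kappa\slashed{\psi}$.
This gives $\widetilde{K\epsilon}=\nabla\epsilon$. From
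$\gamma^{\mu\nu\rho}=\gamma^\mu\gamma^\nu\gamma^\rho-g^{\mu\nu}\gamma^\rho-g^{\nu\rho}\gamma^\mu+g^{\mu\rho}\gamma^\nu$
we get
\[
(\RR\Psi)_\mu=\Dir\Psi_\mu-\gamma_\mu\nabla^\nu\Psi_\nu+\gamma_\mu\Dir\slashed{\Psi}-\nabla_\mu\slashed{\Psi}~.
\]
Insert $\Psi_\mu=\psi_\mu-\kappa\gamma_\mu\slashed{\psi}$ and use
$\Dir\gamma_\mu=2\nabla_\mu-\gamma_\mu\Dir$. All terms containing $\slashed{\psi}$ cancel, and $P\psi$
remains.

The spinor $\gamma^\nu[\nabla_\nu,\nabla_\mu]\epsilon$ is a constant multiple of
$R_{\mu\nu}\gamma^\nu\epsilon$, which vanishes. Hence $\Dir\nabla_\mu\epsilon=\nabla_\mu\Dir\epsilon$ and
$\Dir^2\epsilon=\square\epsilon$. Taking formal adjoints in the first relation, with the pairing
$\int_M\ip{f^\mu}{h_\mu}$ on $V$, gives $K^\dagger\Dir=\Dir K^\dagger$. The two relations also give
$\Dir(K\epsilon)_\mu=\frac12\gamma_\mu\square\epsilon$ and $K^\dagger K\epsilon=-\frac12\square\epsilon$.
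Finally, $P=\Dir+\gamma K^\dagger$ and $K^\dagger\gamma=-\Dir$, so that $PK=0$ and $K^\dagger P=0$.

\end{document}
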